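\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\u{\mathfrak u}
\def\t{\mathfrak t}
\def\k{\mathfrak k}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\a{\mathfrak a}
\def\H{\mathcal H}
\def\w{\mathbf w}
\def\bu{\mathbf u}
\def\bl{\mathbf l}
\def\ba{\mathbf a}
\def\tu{\tilde{\mathbf u}}
\def\Ad{\mathrm{Ad}}
\def\Im{\mathrm{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Evens-Lu Hamiltonian systems]{A short proof of the Caine-Pickrell
theorem on Evens-Lu Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

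\begin{abstract}
Caine and Pickrell identified the symplectic leaves of the Evens-Lu
Poisson structure on a compact symmetric space $U/K$, as Hamiltonian
spaces, with explicit quotients of the dual space $G_0/K$.  Their proof
inverts the Poisson tensor on each leaf.  We show that no inversion is
needed: the derivative of the Iwasawa map $G_0/K\to U/K$ is the Poisson
tensor itself, and the symplectic form and the momentum map can each be
read off from this in one line.  The noncompact case has a similar short
proof.
\end{abstract}

\keywords{Symmetric spaces, Poisson homogeneous spaces, Iwasawa
decomposition, momentum maps}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $X=U/K$ be a compact symmetric space, with $U$ simply connected, and
let $X_0=G_0/K$ be its noncompact dual.  Both $U$ and $G_0$ are real
forms of one complex group $G$:
\[
\xymatrix@=1.2em{ & G & \\
G_0 \ar[ur] & & U \ar[ul] \\
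& K \ar[ul] \ar[ur] & }
\]
A triangular decomposition of $\g$, stable under the involution that
defines $K$, gives rise to an Iwasawa decomposition $G=N^-AU$.  Through
the construction of Evens and Lu (\cite{EL}) it also gives rise to
Poisson structures $\Pi_X$ on $X$ and $\Pi_{X_0}$ on $X_0$.

For $\w_1\in U$, taking the unitary Iwasawa factor of $\w_1g_0$ defines
a map $\tu\colon G_0/K\to U/K$.  Foth and Lu (\cite{FL}) showed that
$\tu$ identifies a double coset space $R\backslash G_0/K$ with a
symplectic leaf of $\Pi_X$.  Caine (\cite{Caine}), building on
\cite{pickrell1}, found a Hamiltonian torus action on each leaf.  The
leaves of $\Pi_{X_0}$ were studied in \cite{FO}.  The main theorem of
Caine and Pickrell (\cite[Theorem 4.1]{CP}) completes this picture.  It
says that $\tu$ is an isomorphism of Hamiltonian spaces when
$R\backslash G_0/K$ carries an explicit two-form $\omega_{\w_1}$.

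The proof in \cite{CP} inverts $\Pi_X$ along the leaf, using a block
decomposition of a Weyl group element.  It then composes the inverse on
both sides with the derivative $\tu_*$ and simplifies.  This takes five
lemmas and a long final computation, which the authors themselves find
unenlightening.  Separate computations show that $\omega_{\w_1}$ is
closed, find its kernel, and produce the momentum map.  The sequel
\cite{pickrell2} relies on the same arguments, and we know of no other
proof in the literature.

Our observation is that the inverse never has to be computed.  Under the
natural identification $v\mapsto\xi_v$ of tangent vectors to $G_0/K$ with
cotangent vectors to $U/K$, the derivative of $\tu$ is the anchor map:
$\tu_*v=\Pi_X^\#\xi_v$.  Hence, by the definition of the symplectic form
on a leaf,
\[
\Pi_X^{-1}(\tu_*v\wedge\tu_*v')=\xi_v(\tu_*v'),
\]
and the right side is the formula that defines $\omega_{\w_1}$.  That
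$\omega_{\w_1}$ is closed, and nondegenerate on $R\backslash G_0/K$, is
then automatic.  The momentum map comes from taking $v'$ tangent to a
torus orbit.

The formula for $\tu_*$ is not new.  It occurs in the proof of
\cite[Proposition 1]{Caine}, where it serves to locate the leaves, and it
is \cite[Lemma 4.3(a)]{CP}.  It is also an instance of Lu's description
of the cotangent Lie algebroid of a Poisson homogeneous space
(\cite[Theorem 4.7]{Lu2}, see also \cite{Lu1}).  What we add is that this
formula makes the rest of the calculation unnecessary.  We prove it below,
and we assume no result of \cite{Caine}, \cite{CP} or \cite{FL}.  Besides
standard Lie theory, we use only the symplectic foliation theorem and the
fact that the Evens-Lu bivectors are Poisson.

The paper is arranged as follows.  Section \ref{background} fixes notation
and differentiates the Iwasawa factors.  Section \ref{systems} defines
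the double coset spaces, together with their two-forms and torus actions.

Section \ref{noncompact} treats $X_0$.  There we recover
\cite[Theorem 3.5]{CP}, with a correction of sign.  This section is not
needed for the main theorem.

Section \ref{compact} proves the main theorem and deduces the comparison
between the leaves of $X_0$ and the generic leaf of $X$.

\section{Background and Notation}\label{background}

We keep the notation of \cite{CP}.  Thus $U$ is a simply connected compact
Lie group with complexification $G$, and $\Theta$ is an involution of $U$,
extended holomorphically to $G$.  Its fixed group $K\subset U$ is
connected (\cite[Ch.~VII, Theorem 8.2]{Helgason}).  Let $\u=\k+i\p$ be
the eigenspace decomposition for $\Theta$, and let $G_0\subset G$ be the
connected subgroup with Lie algebra $\g_0=\k+\p$.  The antiholomorphic
involution $\sigma$ of $G$ which fixes $G_0$ agrees with $\Theta$ on $U$.
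We write $g^\Theta=\Theta(g)$ and $g^{-\Theta}=\Theta(g)^{-1}$, and
likewise for $\sigma$.  For $z\in\g$ and $g\in G$ we write
$z^g=\Ad(g)z$.  The Killing form of $\g$ is $\langle\cdot,\cdot\rangle$.

Let $\t_0\subset\k$ be maximal abelian, with centralizer $\h_0=\t_0+\a_0$
in $\g_0$, where $\a_0\subset\p$.  Put
\[
\h=\h_0+i\h_0,\qquad \t=\t_0+i\a_0,\qquad \a=i\t=i\t_0+\a_0,
\]
and fix a $\Theta$-stable triangular decomposition $\g=\n^-+\h+\n^+$, with
components $z=z_-+z_0+z_+$.  The connected subgroups corresponding to
$\t,\t_0,\a,\a_0,\n^\pm$ are $T,T_0,A,A_0,N^\pm$.  The conjugations of
$\g$ with respect to $\u$ and to $\g_0$ both preserve $\h$ and exchange
$\n^+$ with $\n^-$.  Consequently there are direct sums
\begin{equation}\label{sums}
\g=\n^-+\a+\u=\n^-+i\h_0+\g_0.
\end{equation}
The Iwasawa factorization of $g\in G=N^-AU$ is written
$g=\bl(g)\ba(g)\bu(g)$.

The Hilbert transform and its conjugates are the complex linear operators
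\[
\H z=-iz_-+iz_+,\qquad \H_g=\Ad(g)^{-1}\circ\H\circ\Ad(g)\quad(g\in G).
\]
They are skew for the Killing form.  The operator $\H$ preserves $\u$ and
$\g_0$ and commutes with $\Ad(T)$.  Since $\H(-iz)=z_+-z_-$, we have
\begin{equation}\label{split}
z=2z_-+z_0+\H(-iz).
\end{equation}
For $z\in i\u$, the three terms are the components of $z$ in the first
sum in (\ref{sums}).  For $z\in i\g_0$, they are its components in the
second (compare \cite[Proposition 1.2]{CP}).

\begin{lemma}\label{derivative}
Let $g\in G$, $u=\bu(g)$ and $x\in\p$.  Then
\[
u^{-1}\left.\frac{d}{d\varepsilon}\right|_{0}\bu(ge^{\varepsilon x})
=\H_u(-ix),\qquad
\left.\frac{d}{d\varepsilon}\right|_{0}\log\ba(ge^{\varepsilon x})=(x^u)_0.
\]
\end{lemma}

\begin{proof}
From $ge^{\varepsilon x}=\bl(g)\ba(g)e^{\varepsilon x^u}u$ we get
$\bu(ge^{\varepsilon x})=\bu(e^{\varepsilon x^u})u$ and
$\ba(ge^{\varepsilon x})=\ba(g)\ba(e^{\varepsilon x^u})$.  The derivatives
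of the Iwasawa factors of $e^{\varepsilon x^u}$ are the components of
$x^u\in i\u$ in $\n^-+\a+\u$, and these are given by (\ref{split}).
\end{proof}

The Killing form identifies both $T(G_0/K)$ and $T^*(G_0/K)$ with
$G_0\times_K\p$, and both $T(U/K)$ and $T^*(U/K)$ with $U\times_Ki\p$.
Elements of these bundles are written $[g_0,x]$, $[u,\phi]$, and so on.
The projections of $\g_0$ and $\u$ along $\k$ are denoted by
$\{\cdot\}_\p$ and $\{\cdot\}_{i\p}$.

For a Poisson structure $\Pi$ we set $\Pi^\#\xi=\Pi(\xi\wedge\cdot)$.  By
an \emph{integral manifold} we mean a connected, injectively immersed
submanifold whose tangent space at every point is the image of $\Pi^\#$.
The symplectic foliation theorem (see \cite{CFM}) says that the maximal
integral manifolds, called leaves, partition the Poisson manifold, that
every integral manifold is an open submanifold of a leaf, and that
\begin{equation}\label{leafform}
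\Pi^{-1}(\Pi^\#\xi\wedge v)=\xi(v)
\end{equation}
defines a symplectic form on each leaf.  The sign in (\ref{leafform}) is
the one used in \cite{CP}.  Because leaves are connected, any partition
into integral manifolds is the partition into leaves.

Finally, a momentum map for an action preserving a symplectic form
$\omega$ is an equivariant map $\Phi$ whose components satisfy
$d\Phi_Z=\omega(\zeta_Z\wedge\cdot)$.  Here $\zeta_Z$ is the vector field
with flow $\exp(\varepsilon Z)$.

\section{Evens-Lu Hamiltonian Systems}\label{systems}

This section introduces the objects that appear in the main theorem.
Their symplectic properties will be by-products of Section \ref{compact}.

\begin{defn}
Let $\w_1\in U$.  For $g_0\in G_0$, let $\w_1g_0=\bl\ba u$ be the Iwasawa
factorization.  Define a map $\tu\colon G_0/K\to U/K$ and a two-form on
$G_0/K$ by
\begin{equation}\label{omega}
\tu(g_0K)=uK,\qquad
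\omega_{\w_1}([g_0,x]\wedge[g_0,y])=\langle\H_ux,y\rangle.
\end{equation}
Also set $R=R(\w_1)=G_0\cap\w_1^{-1}N^-A\w_1$.
\end{defn}

The following orbit argument is that of \cite[Lemma 3.1]{FL}.

\begin{lemma}\label{orbits}
The space $R\backslash G_0/K$ is a connected manifold, the projection onto
it from $G_0/K$ is a submersion, and $\tu$ induces an injective immersion
$R\backslash G_0/K\to X$.  As $\w_1$ varies, the images partition $X$.
\end{lemma}

\begin{proof}
The group $G_0$ acts on $U\simeq N^-A\backslash G$ by
$u\cdot g_0=\bu(ug_0)$, and $K$ acts by right translations.  The
stabilizer of $\w_1$ is $R$, so the orbit map $R\backslash G_0\to U$ is a
$K$-equivariant injective immersion.  The orbits partition $U$.  The
compact group $K$ acts freely on $U$, hence on $R\backslash G_0$, and
dividing by $K$ gives the lemma.
\end{proof}

\begin{notation}
Suppose that $\w=\w_1\w_1^{-\Theta}$ lies in $N_U(T)$, and let $w$ be its
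class in the Weyl group.  Let
$T_w=\{t\in T\colon\w t^\Theta\w^{-1}=t\}$, with Lie algebra $\t_w$.  This
group acts on $U/K$ by left translation.  For $Z\in\t_w$ put
\[
\Phi_Z(g_0K)=\langle i\log\ba(\w_1g_0),Z\rangle.
\]
If $uu^{-\Theta}\in N^-\w hN^+$ with $h\in A$, put
\[
\mu_Z(uK)=-\langle\tfrac i2\Theta(\log h),Z\rangle.
\]
The element $h$ is determined by $uK$, because the double cosets
$N^-nN^+$, $n\in N_G(\h)$, in the Birkhoff decomposition are disjoint.
\end{notation}

The map $\Phi$ is the one in \cite{CP}.  The map $\mu$ is the one in
\cite{Caine}, where the sign is opposite because $t$ acts there through
$t^{-1}$.

\begin{lemma}\label{torus}
Suppose that $\w=\w_1\w_1^{-\Theta}\in N_U(T)$.
\begin{enumerate}
\item[(a)] The formula $t\cdot g_0K=\w_1^{-1}t\w_1g_0K$ defines an action
of $T_w$ on $G_0/K$ which descends to $R\backslash G_0/K$.  The map $\tu$
is equivariant, and $\omega_{\w_1}$ and $\Phi$ are invariant.
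\item[(b)] The map $\mu$ is defined on the image of $\tu$, and
$\Phi=\mu\circ\tu$.  In particular $\Phi$ descends to $R\backslash G_0/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation defining $T_w$ says that $\w_1^{-1}t\w_1$ is fixed by
$\Theta$, so this element lies in $K\subset G_0$.  It normalizes $R$
because $t$ normalizes $N^-A$.  The action of $t$ changes
$\w_1g_0=\bl\ba u$ into $(t\bl t^{-1})\ba(tu)$, and $\H_{tu}=\H_u$.  This
proves (a).

For (b), $u=(\bl\ba)^{-1}\w_1g_0$ gives
\[
uu^{-\Theta}=uu^{-\sigma}=(\bl\ba)^{-1}\w(\bl\ba)^\sigma\in N^-\w hN^+,
\qquad h=(\w^{-1}\ba^{-1}\w)\,\ba^{-\Theta}.
\]
Since $\Ad(\w)\circ\Theta$ preserves the Killing form and fixes
$Z\in\t_w$, it follows that
$\langle\Theta(\log h),Z\rangle=-2\langle\log\ba,Z\rangle$.
\end{proof}

\section{The Noncompact Case}\label{noncompact}

On $X_0=G_0/K$, the Evens-Lu structure as normalized in \cite{CP} has
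anchor map
\[
\Pi_{X_0}^\#[g_0,\phi]=[g_0,\{\H_{g_0}\phi\}_\p].
\]
Let $\ba_0\colon G_0/K\to A_0$ be the $A_0$-component of $\ba(g_0)$ in
$A=A_0\exp(i\t_0)$.

\begin{theorem}\label{noncompactthm}
The symplectic leaves of $\Pi_{X_0}$ are the level sets of $\ba_0$.  Each
of them projects diffeomorphically onto $R(1)\backslash G_0/K$, and on
each of them $\Pi_{X_0}^{-1}=-\omega_1$.
\end{theorem}

\begin{proof}
An element of $R(1)$ lies in $N^-A\cap(N^-A)^\sigma=A$ and is fixed by
$\sigma$, so $R(1)=A_0$.  For $a\in A_0$ we have
$\ba_0(ag_0K)=a\,\ba_0(g_0K)$.  Hence $\ba_0$ is a submersion, and the
action of $A_0$ identifies $G_0/K$ with the product of $A_0$ and any level
set.  So the level sets are connected and project diffeomorphically onto
$A_0\backslash G_0/K$.

Fix $g_0$, put $u=\bu(g_0)$, and let $x,\phi\in\p$.  We claim that
$[g_0,x]=\Pi_{X_0}^\#[g_0,\phi]$ if and only if
\begin{equation}\label{graph}
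(x-\kappa-i\phi)^u\in\n^-+i\h_0\quad\text{for some }\kappa\in\k.
\end{equation}
Indeed, the first condition says that $(x-\kappa)^{g_0}=\H(\phi^{g_0})$
for some $\kappa\in\k$.  By (\ref{split}), $\H(\phi^{g_0})$ is the only
element of $\g_0$ congruent to $i\phi^{g_0}$ modulo $\n^-+i\h_0$.  So the
first condition is (\ref{graph}) with $g_0$ in place of $u$.  The claim
follows because $g_0u^{-1}\in N^-A$ normalizes $\n^-+i\h_0$.

By Lemma \ref{derivative}, $[g_0,x]\in\ker d\ba_0$ exactly when
$(x^u)_0$, the $\a$-component of $x^u$ in $\n^-+\a+\u$, lies in $i\t_0$.
This holds under (\ref{graph}), since then
\[
x^u\in\n^-+i\h_0+\u=\n^-+i\t_0+\u.
\]
Conversely, if $(x^u)_0\in i\t_0$, then (\ref{split}) for $z=x^u$ shows
that (\ref{graph}) is solved by
\begin{equation}\label{solution}
\kappa+i\phi=\H_u(-ix).
\end{equation}
Thus $\Pi_{X_0}^\#$ has image $\ker d\ba_0$, and the level sets are the
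leaves.  Finally, (\ref{solution}) reads $\phi=i\kappa-\H_ux$.  So for
vectors tangent to a leaf, (\ref{leafform}) gives
\[
\Pi_{X_0}^{-1}([g_0,x]\wedge[g_0,y])=\langle\phi,y\rangle
=-\langle\H_ux,y\rangle.\qedhere
\]
\end{proof}

\begin{remark}
Condition (\ref{graph}) is Drinfeld's description of a homogeneous Poisson
structure by a Lagrangian subalgebra (\cite{Drinfeld}).  It takes the
place of the extended operator of \cite{pickrell1} and \cite{CP}.

Theorem 3.5 of \cite{CP} is stated with $+\omega_1$.  With the formulas
used there and here, the minus sign can be checked at the basepoint: there
$\Pi_{X_0}^\#$ is $\H|_\p$, whose inverse on its image is $-\H$.  The
statement in \cite{CP} holds as written for $-\Pi_{X_0}$, which is the
Evens-Lu structure obtained by reversing the sign of the invariant pairing
$\Im\langle\cdot,\cdot\rangle$ on $\g$.  No such change is needed in the
compact case.
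\end{remark}

\section{The Compact Case}\label{compact}

On $X=U/K$, the Evens-Lu structure as normalized in \cite{Caine} and
\cite{CP} has anchor map
\begin{equation}\label{anchor}
\Pi_X^\#[u,\phi]=[u,\{\H_u\phi\}_{i\p}].
\end{equation}

\begin{notation}
The Cartan image $\w=\w_1\w_1^{-\Theta}$ determines the point $\w_1K$.
The leaf of $\Pi_X$ through this point is denoted by $S(\w)$, and its
symplectic form by $\Pi_\w^{-1}$.
\end{notation}

Part (b) of the next theorem is \cite[Theorem 4.1]{CP}.  Part (a), which
places no condition on $\w_1$, contains \cite[Theorems 2.1 and 2.3]{CP}.

\begin{theorem}\label{main}
Let $\w_1\in U$ and $\w=\w_1\w_1^{-\Theta}$.
\begin{enumerate}
\item[(a)] The form $\omega_{\w_1}$ is closed and descends to a symplectic
form on $R(\w_1)\backslash G_0/K$, and $\tu$ induces a symplectomorphism
\[
(R(\w_1)\backslash G_0/K,\omega_{\w_1})\to(S(\w),\Pi_\w^{-1}).
\]
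\item[(b)] If $\w\in N_U(T)$, this map is an isomorphism of Hamiltonian
$T_w$-spaces, with momentum maps $\Phi$ and $\mu$ respectively.
\end{enumerate}
\end{theorem}

To a tangent vector $v=[g_0,x]$ at $g_0K$ we attach the cotangent vector
\[
\xi_v=[u,-ix],\qquad u=\bu(\w_1g_0),
\]
at $\tu(g_0K)$.  As a functional on $i\p$ it is $\Im\langle x,\cdot\rangle$.
The map $v\mapsto\xi_v$ is a linear isomorphism from $T_{g_0K}X_0$ onto
$T^*_{uK}X$.

\begin{lemma}\label{key}
For tangent vectors $v=[g_0,x]$ and $v'=[g_0,y]$,
\[
\tu_*v=\Pi_X^\#\xi_v\qquad\text{and}\qquad
\xi_v(\tu_*v')=\omega_{\w_1}(v\wedge v').
\]
\end{lemma}

\begin{proof}
Lemma \ref{derivative} with $g=\w_1g_0$ gives
$\tu_*v=[u,\{\H_u(-ix)\}_{i\p}]$, which is $\Pi_X^\#\xi_v$ by
(\ref{anchor}).  Since $\k\perp i\p$ and $\H_u$ is complex linear and skew,
\[
\xi_v(\tu_*v')=\langle-ix,\H_u(-iy)\rangle=-\langle x,\H_uy\rangle
=\langle\H_ux,y\rangle.\qedhere
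\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{key}, $\tu_*$ and $\Pi_X^\#$ have the same image at every
point, for every $\w_1$.  The partition in Lemma \ref{orbits} therefore
consists of integral manifolds, so it is the partition into leaves.  Thus
$\tu$ induces a diffeomorphism $R\backslash G_0/K\to S(\w)$.  By Lemma
\ref{key} and (\ref{leafform}),
\[
\Pi_\w^{-1}(\tu_*v\wedge\tu_*v')=\Pi_\w^{-1}(\Pi_X^\#\xi_v\wedge\tu_*v')
=\xi_v(\tu_*v')=\omega_{\w_1}(v\wedge v').
\]
So $\omega_{\w_1}$ is the pullback of the symplectic form $\Pi_\w^{-1}$,
and all of (a) follows.

Now let $\w\in N_U(T)$.  By Lemma \ref{torus}, the symplectomorphism in
(a) is equivariant and carries $\Phi$ to $\mu$, and $T_w$ preserves
$\omega_{\w_1}$ and $\Phi$.  It remains to compute $d\Phi_Z$ for
$Z\in\t_w$.  Let $\zeta_Z$ be the vector field of $Z$ on $G_0/K$.
Equivariance gives $\tu_*\zeta_Z=[u,\{Z^{u^{-1}}\}_{i\p}]$ at $g_0K$.  For
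$v=[g_0,x]$, Lemmas \ref{key} and \ref{derivative} then give
\[
\omega_{\w_1}(\zeta_Z\wedge v)=-\xi_v(\tu_*\zeta_Z)=\langle ix^u,Z\rangle
=\langle i(x^u)_0,Z\rangle=d\Phi_Z(v).\qedhere
\]
\end{proof}

\begin{corollary}
For every symplectic leaf $L$ of $X_0$, the map $g_0K\mapsto\bu(g_0)K$ is
an isomorphism of Hamiltonian $T_0$-spaces from $(L,-\Pi_{X_0}^{-1})$ onto
$(S(1),\Pi_1^{-1})$.
\end{corollary}

\begin{proof}
Left translation by $T_0$ does not change $\ba$, so it preserves $L$.  Now
combine Theorem \ref{noncompactthm} with Theorem \ref{main} for $\w_1=1$.
\end{proof}

\end{document}
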